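\documentclass[aps,pra,11pt,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\boldmath Chern-Simons-matter CFTs from a large-$N$ solution of the $\Sp(N)$ fuzzy sphere model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fermions on the fuzzy sphere with $\Sp(N)$ symmetry and $2M$ filled flavours show numerical signs of conformal symmetry, but it has remained open whether the model realises any of its candidate Chern-Simons-matter theories. In this paper, we solve the model in a controlled expansion at large $N$ and any fixed $M$. We find a continuous transition from a symmetry-broken phase to a topological order. For contact interactions it lies at $U/(NV_c)=\ln(N/\pi)+1/2+o(1)$, where the constant follows from an exact solution of two-magnon scattering at threshold. We obtain the finite-size spectrum in closed form and show that it becomes conformal. The critical point is the $\Sp(M)_1$ Chern-Simons theory with $N$ flavours of critical scalars; it breaks parity and has one relevant singlet. Particle-hole conjugation gives a second candidate, with gauge group $\Sp(N-M)_{-1}$, at fixed $N-M$. We give scaling dimensions to order $1/N$.
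\end{abstract}

\maketitle

\textit{Introduction.} ---
Conformal field theories (CFTs) in three dimensions are difficult to construct from microscopic Hamiltonians. Chern-Simons-matter theories, which describe transitions out of topological orders, are especially difficult because they break parity and generally obstruct Monte Carlo sampling. The fuzzy sphere~\cite{Zhu} offers a way forward: one places interacting fermions in a spherical lowest Landau level (LLL) and reads scaling dimensions from the energy levels.

Zhou and He~\cite{ZH} introduced a fuzzy sphere model with $2N$ flavours, $2M$ of them filled, and $\Sp(N)$ symmetry. They found nearly conformal spectra for $(N,M)=(3,1),(4,1),(4,2)$ with at most seven orbitals. Anomaly matching~\cite{KS} gave three candidates: $N$ critical scalars coupled to $\Sp(M)_1$, $N$ critical scalars coupled to $\Sp(N-M)_{-1}$, and $N$ fermions coupled to $\SU(2)_{N/2-M}$. The data did not select a candidate, did not exclude pseudocriticality, and showed none of the expected topological orders.

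Since then, Monte Carlo studies have supported the fermionic candidate at the parity-symmetric filling $N=2M$~\cite{Huffman,Stocker}, and a one-flavour Chern-Simons-matter theory has been found numerically in a different, boson-fermion model~\cite{ZWH}. A sigma model has been derived for the $\Sp(N)$ Hamiltonian without settling its infrared fate~\cite{Dedushenko}. A recent review lists the identification as open~\cite{Review}.

In this paper, we determine the critical theory for every fixed $M$ and sufficiently large $N$. The key observation is that the transition moves to \emph{weak} coupling as $N$ grows. It then takes place at distances of order $\sqrt N$ magnetic lengths, where the Hamiltonian reduces to a vector model whose parameters can be computed exactly. We locate the transition, show that it is continuous, compute its spectrum on the sphere, and identify it as $\Sp(M)_1$ with $N$ critical scalars.

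Several tools are borrowed. Large-$N$ Schwinger bosons for $\Sp(N)$ magnets and for quantum Hall ferromagnets are due to Read and Sachdev~\cite{RS91,RS95}. Paired Schwinger bosons are known to give relativistic critical points~\cite{CSS} and have been proposed for quantum Hall spin liquids~\cite{ZS}. The large-$N$ expansion of the continuum gauge theory is also standard~\cite{Hikami,BK,Hao}. Our contribution is the controlled passage from the fermion Hamiltonian to that theory.

The result is an asymptotic expansion in the usual field-theory sense, not a mathematical theorem about the many-body Hamiltonian. Its physical input is the standard derivative expansion of the $\SU(2N)$ quantum Hall ferromagnet~\cite{Sondhi}, including its level-1 Wess-Zumino-Witten (WZW) term~\cite{LS,ZH,Huffman}.

\textit{Model.} ---
We take $2Mn$ fermions with $2N$ flavours in $n=N_{\rm orb}$ LLL orbitals. The unit of length is chosen so that $R^2=n/2$, and a filled flavour has density $\rho=1/2\pi$. The Hamiltonian of Ref.~\cite{ZH}, with pseudopotentials $U_0=U>0$ and $V_0=V>0$, is
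\begin{equation}
H=\sum_{i<j}P_{ij}\,(2U-VX_{ij}),\qquad X=|\Omega\rangle\langle\Omega|,\qquad |\Omega\rangle=\sum_{ab}\Omega_{ab}|ab\rangle .
\label{eq:H}
\end{equation}
Here $P_{ij}$ projects on zero relative angular momentum and $\Omega$ is the symplectic form, so that $X^2=2NX$. We define
\begin{equation}
u=NV/U,\qquad \kappa=n/N,\qquad \eps_*=4U/n .
\end{equation}

At $V=0$ the ground state is the $\SU(2N)$ ferromagnet. Its long-wavelength magnons have energy $\eps_\ell=\eps_*\ell(\ell+1)$, or $\eps=2Uk^2$ on the plane. We describe the locally filled flavours by a $2N\times2M$ matrix of Schwinger bosons $b$, which has a $\rU(2M)$ gauge redundancy. At small $u$,
\begin{equation}
\mathcal L=\tr\!\left[b^\dagger\partial_\tau b+\lambda(b^\dagger b-\rho)+2U|\nabla b-ib\,\mathbf a|^2\right]-4\pi V_\Lambda\tr\cB^\dagger\cB+\mathcal L_{\rm CS,1}[a],\qquad \cB=b^{\rm T}\Omega b .
\label{eq:L}
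\end{equation}
The multiplier $\lambda=-ia_\tau$ imposes the filling. The Chern-Simons term is the WZW term written in these variables~\cite{KS}. The coupling $V_\Lambda=V[1+O(u)]$ refers to a magnon energy cutoff $\eps_\Lambda$. At momenta $k\sim N^{-1/2}$, every omitted term is smaller by $1/N$, up to logarithms. For the derivation, see Appendix~\ref{app:eft}.

The singlet attraction binds two magnons. As for two-dimensional superconductors~\cite{Randeria}, we trade the cutoff for the binding energy $E_b$. Solving the same problem in the microscopic Hamiltonian at $N=\infty$ (Appendix~\ref{app:two}) gives, for small $u$,
\begin{equation}
\frac{U}{NV_\Lambda}=\ln\frac{2\eps_\Lambda}{E_b},\qquad E_b=\frac{4U}{\pi}\,e^{1/2-1/u}.
\label{eq:Eb}
\end{equation}
No adjustable parameter is left.

\textit{Results.} ---
We send $N\to\infty$ at fixed $M$, $\kappa$ and $NE_b/U$. The quartic term is decoupled by an antisymmetric matrix $Q$ as $\tr Q^\dagger Q/(16\pi V_\Lambda)-\frac12(\tr Q^\dagger\cB+{\rm h.c.})$. Integrating out $b$ gives an action proportional to $N$, so the saddle point is exact at leading order. In Appendix~\ref{app:min} we prove that, among all static pairing fields and gauge fields, the energy is minimised by
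\begin{equation}
Q=q\,\Omega_M,\qquad \mathbf a=0,\qquad \lambda\propto\mathbb I ,
\label{eq:saddle}
\end{equation}
with $q$ and $\lambda$ constant and $\Omega_M$ the $2M\times2M$ symplectic form. Thus no crystal, flux state or other pairing pattern has lower energy.

The bosons have energies $\omega_\ell=(\xi_\ell^2-q^2)^{1/2}$, where $\xi_\ell=\eps_\ell+\lambda$. Stationarity in $\lambda$ and $q$ gives
\begin{equation}
\sum_\ell(2\ell+1)\left(\frac{\xi_\ell}{\omega_\ell}-1\right)=\kappa,\qquad
\lim_{L\to\infty}\left[\sum_{\ell<L}(2\ell+1)\frac{\eps_*}{\omega_\ell}-\ln\frac{2\eps_*L^2}{E_b}\right]=0 .
\label{eq:gap}
\end{equation}

We first take the thermodynamic limit $\kappa\to\infty$. The sums become elementary integrals, except that the $\ell=0$ mode may hold a fraction $f=\lim\lambda/(\kappa\omega_0)$ of the bosons. With $E_c=\kappa\eps_*=4U/N$,
\begin{equation}
\lambda-\omega_0=(1-f)E_c,\qquad \ln\frac{\lambda+\omega_0}{E_b}=\frac{fE_c}{\lambda},\qquad f\omega_0=0 .
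\end{equation}
The branches $f=0$ and $\omega_0=0$ meet at $E_b=E_c$. By Eq.~\eqref{eq:Eb}, the critical coupling is
\begin{equation}
\boxed{\ \frac1{u_c}=\frac{U}{NV_c}=\ln\frac N\pi+\frac12+o(1)\ }
\label{eq:uc}
\end{equation}
for every fixed $M$. Since $u_c\to0$, the expansion about the ferromagnet is self-consistent. On the two sides,
\begin{align}
u<u_c:&\qquad \frac{f}{1-f}-\ln(1-f)=\frac1u-\frac1{u_c},\\
u>u_c:&\qquad \omega_0=\frac{E_b-E_c}{2}=\frac{2U}{N}\left(e^{1/u_c-1/u}-1\right).
\end{align}
Both the condensate and the gap vanish linearly at $u_c$, so the transition is continuous.

We next solve Eq.~\eqref{eq:gap} on a finite sphere (Appendix~\ref{app:sphere}). Let $\kappa'=\kappa+1/12$, and take $1/u=1/u_c-\ln(\kappa'/\kappa)$, which tends to the critical coupling with increasing size. Up to terms exponentially small in $\sqrt\kappa$,
\begin{equation}
\omega_\ell=\frac cR\left(\ell+\tfrac12\right)\sqrt{1+\frac{(\ell+1/2)^2}{2\kappa'}},\qquad \frac cR=\eps_*\sqrt{2\kappa'} .
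\label{eq:spec}
\end{equation}
As $\kappa\to\infty$ this is the spectrum of a conformally coupled scalar, with velocity $c=4U/\sqrt N$. The same limit is reached at $u=u_c$ itself.

Physical states are gauge singlets, and their energies are additive when the flavour tensor is traceless. Two bosons therefore give the order parameter $\phi_{(1,1)}$ at $\Delta=1$, the current $J^\mu$ at $\Delta=2$, and integer-spaced descendants. Subscripts denote $\Sp(N)$ Young diagrams, as in Ref.~\cite{ZH}. Flavour singlets also couple to fluctuations of $\lambda$ and $q$, and the spin-0 singlet modes tend to $\Delta=2,4,\dots$. Equation~\eqref{eq:spec} shows that the scaling regime is $N_{\rm orb}\gg N$.

\textit{Candidate theories.} ---
We now identify the critical point, with details in Appendix~\ref{app:cft}. The pair field \eqref{eq:saddle} is non-zero on both sides of the transition. It breaks $\rU(2M)_1$ to $\Sp(M)_1$; the level is unchanged because the embedding has index one. It also splits $b$ into a light field $\varphi$, with $4NM$ real components, and its conjugate momentum. Removing the massive fields and rescaling leaves
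\begin{equation}
\mathcal L_{\rm IR}=\tfrac12\tr|D_\mu\varphi|^2+\tfrac12\tr(\sigma\varphi^\dagger\varphi)+\mathcal L_{\rm CS,1}[A],
\label{eq:IR}
\end{equation}
where $A$ is an $\Sp(M)$ gauge field and the multiplier $\sigma$ has $M(2M-1)$ components. This is the first candidate of Ref.~\cite{ZH}. We note the following consequences.

\begin{enumerate}
\item \emph{Stability.} At $N=\infty$, the only non-trivial gauge-invariant flavour singlets with $\Delta\le3$ are $S=\tr\sigma$, its gradient, and the stress tensor. The first is tuned by $u$, and the last only changes the velocity. All other singlets have $\Delta\ge4$. Hence $1/N$ corrections cannot produce another relevant or marginal coupling, and the conformal critical point persists at large finite $N$ as $n\to\infty$.

\item \emph{Phases.} For $u<u_c$, the condensate breaks $\Sp(N)$ to $\Sp(M)\times\Sp(N-M)$. For $u>u_c$, the scalars are gapped and leave the $\Sp(M)_1$ topological order, which is non-Abelian for $M\ge2$. By level-rank duality~\cite{Aharony}, it corresponds to the bosonic $\mathbb Z_M$ Read-Rezayi state~\cite{RR}. As a check, the $Mn$ singlet pairs see $2(n-1)$ flux quanta, exactly the flux of that state on the sphere.

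\item \emph{Parity is broken.} A reflection symmetry, even an emergent one, would send $S$ to $\pm S$. The minus sign would exchange a gapless phase with a gapped one. The plus sign would make the bosonic topological order $\Sp(M)_1$ reflection invariant, so its central charge $2M-3+6/(M+2)$ would be a multiple of $4$. This number is an integer only for $M=1$ and $4$, where it equals $1$ and $6$.

\item \emph{The second candidate.} Particle-hole conjugation maps Eq.~\eqref{eq:H} at filling $M$ to itself at filling $N-M$, up to a constant. It is antiunitary and reverses the level. At fixed $N-M$, the transition \eqref{eq:uc} is therefore $\Sp(N-M)_{-1}$ with $N$ critical scalars.
\end{enumerate}

The identification also fixes the $1/N$ corrections (Appendix~\ref{app:dim}). Let $Y$ be a Young diagram with $p$ boxes whose columns have even length at most $2M$, and let $c_Y=\sum_{(i,j)\in Y}(j-i)$, with $i$ the row and $j$ the column. The lowest operator in this representation and the relevant singlet have
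\begin{equation}
\Delta_Y=\frac p2-\frac{(24M+14)p-12c_Y}{3\pi^2N}+O(N^{-2}),\qquad
\Delta_S=2-\frac{144M+56}{3\pi^2N}+O(N^{-2}).
\label{eq:dims}
\end{equation}
The lowest cases are listed in Table~\ref{tbl}. For $M=1$, large-flavour dimensions of the mass operators in the continuum theory were studied in Ref.~\cite{Hao}.

\begin{table}[t]
\caption{Selected primaries of the critical point, with $\Delta=\Delta_\infty-\gamma/(3\pi^2N)+O(N^{-2})$.}
\label{tbl}
\begin{tabular}{l|ccc}
\hline\hline
operator&\ spin\ &\ $\Delta_\infty$\ &$\gamma$\\ \hline
$\phi_{(1,1)}$&0&1&$48M+40$\\
$S$&0&2&$144M+56$\\
$t_{(2,2)}$&0&2&$96M+56$\\
$t_{(1,1,1,1)}\ (M\ge2)$&0&2&$96M+128$\\
$J^\mu_{(2)}$&1&2&0\\
$m_{(3,3)}$&0&3&$144M+48$\\
$t_{(2,2,1,1)}\ (M\ge2)$&0&3&$144M+144$\\
$T^{\mu\nu}$&2&3&0\\
\hline\hline
\end{tabular}
\end{table}

\textit{Discussion.} ---
We have shown, in a controlled expansion, that the $\Sp(N)$ fuzzy sphere model contains two infinite families of parity-breaking Chern-Simons-matter CFTs, together with the adjacent topological orders. Equations~\eqref{eq:uc} and \eqref{eq:spec} are parameter-free predictions for a model with a sign problem.

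The expansion does not determine the smallest $N$ at which the transition is continuous, and it does not cover $M/N$ of order one. It also does not identify the points found at $N=3,4$ in Ref.~\cite{ZH}: already for $M=1$, the correction to $\Delta_\phi$ is about $-3/N$. We only observe that those spectra share two features with an ordered phase. The lowest spin-0 and spin-2 singlets are almost degenerate, as two-Goldstone states would be. The lowest scalars also follow the quadratic Casimir $C_2$; for $(4,1)$, the published data give $\Delta/C_2=0.199,0.200,0.197$ for $\phi_{(1,1)},t_{(2,2)},m_{(3,3)}$. Following the transition \eqref{eq:uc} down in $N$ would show whether it reaches those points.

\appendix

\section{Effective theory}
\label{app:eft}

In this section, we fix the coefficients of Eq.~\eqref{eq:L} and estimate the omitted terms.

\emph{Stiffness.} Let $p_r$ project on the LLL coherent state at $r$, and let $\rd\mu$ be the normalised measure on the sphere. By Schur's lemma, $\int\rd\mu\,p_r=1/n$ and $P=(2n-1)\int\rd\mu\,p_r\otimes p_r$. Up to a constant, the $U$ term is thus
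\begin{equation}
H_U=U(2n-1)\int\rd\mu\,\Big(\sum_ip_r^{(i)}-2M\Big)^2 .
\end{equation}
The $p_r$ span all orbital matrices, so the zero modes are the orbital $\SU(n)$ singlets. These form the ferromagnetic multiplet. On a particle-hole pair with orbital matrix $F$, $H_U$ acts as $U(2n-1)\int\rd\mu\,[p_r,[p_r,F]]$. For $F$ of spin $\ell$, one has $n\int\rd\mu\,p_rFp_r=F\prod_{j=1}^\ell\frac{n-j}{n+j}$. This gives the spherical form of the magnon energy~\cite{KH},
\begin{equation}
\frac{2U(2n-1)}{n}\left[1-\prod_{j=1}^\ell\frac{n-j}{n+j}\right]\simeq\eps_*\ell(\ell+1)\qquad(\ell^2\ll n),
\end{equation}
and fixes the coefficient $2U$.

\emph{Anisotropy.} Fill the flavours spanned by the orthonormal columns of $z=b/\sqrt\rho$. Each antisymmetric flavour pair has $2n-1$ states with zero relative angular momentum. The $V$ term therefore has expectation value $-V(2n-1)\tr|z^{\rm T}\Omega z|^2$. Dividing by the area $2\pi n$ gives $-4\pi V\tr\cB^\dagger\cB$ at large $n$.

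\emph{Dependence on $N$.} Flavour enters only through the $X_{ij}$ and through permutations. Draw $X$ as a cup and a cap. A product of $p\ge1$ such factors and any permutations reduces to a diagram with $j\ge1$ cups, times $\pm2N$ for each closed loop. Each loop uses at least one cup, so there are at most $p-j$ loops. Now integrate out momenta above a fixed, $N$-independent cutoff. The $\SU(2N)$-invariant terms have coefficients independent of both $N$ and $V$. A normal-ordered term with $j$ pairs of $\Omega$ has coefficient $V^j$ times a series in $u$ and $V/U$. No further powers of $N$ occur.

\emph{Power counting.} Set $\mathbf x=\sqrt N\mathbf x'$ and $\tau=N\tau'$, with $b^\dagger b=\rho$ fixed. A term with $d$ gradients, $d_\tau$ time derivatives and $j$ pairs of $\Omega$ enters the action with the factor
\begin{equation}
N^{2-d/2-d_\tau-j}.
\end{equation}
The terms of order $N$ are the Berry phase, the stiffness and the anisotropy. The only other such term is the total skyrmion number, which vanishes at our filling. The Chern-Simons term is of order $N^0$, and we keep it because it is quantised. All remaining terms, including the interaction between skyrmion densities, are at most of order $N^0$.

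After $b=b'/\sqrt N$, Eq.~\eqref{eq:L} is a vector model with fixed density per flavour, whose auxiliary fields have propagators of order $1/N$. As in any effective theory, power divergences only renormalise local terms. The three leading coefficients are fixed by the exact filling, magnon energy and $E_b$. The remaining corrections are of relative order $1/N$, times powers of $\ln N\sim1/u$.

\section{The two-magnon bound state}
\label{app:two}

In this section, we derive Eq.~\eqref{eq:Eb}. By Appendix~\ref{app:eft}, it suffices to match the two descriptions at $N\to\infty$ with $u$ fixed, and then to take the planar limit. Magnon number is conserved in this order of limits, because the amplitude to create a pair is of order $V\sqrt N\to0$.

In Eq.~\eqref{eq:L}, a flavour-singlet pair feels a contact attraction of strength $16\pi NV_\Lambda$. The bound state condition is $1=16\pi NV_\Lambda\int\frac{\rd^2k}{(2\pi)^2}(2\eps+E_b)^{-1}$, which is the first part of Eq.~\eqref{eq:Eb}.

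\emph{Microscopic equation.} We move two fermions from two filled flavours into the singlet of the empty flavours, using a two-body orbital operator $F$. At zero momentum and spin, $F=\sum_{l\,\rm even}f_lP^{(l)}$, where $P^{(l)}$ projects on relative angular momentum $l$. The $V$ term acts as $-2uUP^{(0)}F$. On the plane,
\[
H_U=U\int\frac{\rd^2k}{\pi}\,e^{-k^2/2}\,\bar\rho_{\mathbf k}\bar\rho_{-\mathbf k},\qquad \bar\rho_{\mathbf k}=\sum_ie^{i\mathbf k\cdot\mathbf R_i},
\]
where $\mathbf R_i$ are guiding centres. Since $\bar\rho_{\mathbf k\ne0}$ annihilates the ferromagnet, $H_U$ acts on $F$ by a double commutator. The centre of mass drops out, and the double commutator becomes $C^2F+FC^2-2CFC$. Here $C=D(\alpha)+D(-\alpha)$, and $D$ is the displacement operator of the relative oscillator, with $|\alpha|^2=k^2/4$.

Under the integral, $C^2$ gives $4+2P^{(0)}$. Because $F$ is supported on even $l$, $CFC$ gives $8\sum_{l\,\rm even}(Wf)_lP^{(l)}$, where
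\begin{equation}
W_{ll'}=\frac2\pi\int\rd^2\alpha\,e^{-2|\alpha|^2}|\langle l|D(\alpha)|l'\rangle|^2,\qquad
\sum_{l,l'\ge0}W_{ll'}x^ly^{l'}=\frac{2}{3-x-y-xy}.
\end{equation}
The last equality follows from $\sum x^ly^{l'}|\langle l|D|l'\rangle|^2=(1-xy)^{-1}e^{-|\alpha|^2(1-x)(1-y)/(1-xy)}$. With $\eta=E_b/8U$, the eigenvalue equation is
\begin{equation}
f_l+\tfrac12\left(1-\tfrac u2\right)f_0\,\delta_{l0}-2(Wf)_l=-\eta f_l\qquad(l\ \text{even}).
\end{equation}
On $f(x)=\sum f_lx^l$, the kernel acts as $(Wf)(x)=\frac2{3-x}f\big(\frac{1+x}{3-x}\big)$. Define $g(t)=\frac1{t+1}f\big(\frac{t-1}{t+1}\big)$. Then $W$ is the shift $t\to t+1$, and evenness of $f$ means $g(1/t)=tg(t)$. We obtain
\begin{equation}
(\mathsf Lg)(t)+\left(1-\frac u2\right)\frac{g(1)}{t+1}=-\eta g(t),\qquad
(\mathsf Lg)(t)=g(t)-g(t+1)-\frac1{t+1}\,g\!\left(\frac t{t+1}\right).
\label{eq:three}
\end{equation}

\emph{Solution at threshold.} The operator $\mathsf L$ is the three-term operator of Lewis and Zagier at spectral parameter $1/2$~\cite{LZ}. The function $g_1$ below is the Eisenstein period function of that theory~\cite{LZ,BC}; we verify the properties we need directly.

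First, $g_0=1+1/t$ satisfies $\mathsf Lg_0=-2/(t+1)$. It solves Eq.~\eqref{eq:three} at $u=\eta=0$, as $\SU(2N)$ symmetry requires. Second, let $n_B(z)=1/(e^z-1)$ and
\begin{equation}
G(x,y)=\lim_{\delta\to0}\left[\int_\delta^\infty\rd\tau\,n_B(x\tau)n_B(y\tau)-\frac1{xy\delta}-\frac{\ln(x\delta)}{2x}-\frac{\ln(y\delta)}{2y}\right].
\end{equation}
This function is symmetric and homogeneous of degree $-1$. Hence $g_1(t)=G(t,1)$ obeys $g_1(1/t)=tg_1(t)$, and $\mathsf Lg_1$ equals $G(x,y)-G(x+y,y)-G(x,x+y)$ at $(x,y)=(t,1)$. The identity $n_B(a)n_B(b)=n_B(a+b)[1+n_B(a)+n_B(b)]$ reduces the integrals in this combination to $-\ln[(x+y)\delta]/(x+y)$. The subtractions cancel this term, so $\mathsf Lg_1=0$.

From $n_B^2=-n_B'-n_B$ we get $g_1(1)=-1/2$. At large $t$ we expand $n_B(\tau)=1/\tau-1/2+\dots$. The Mellin transform of $n_B$ is $\Gamma(z)\zeta(z)=-1/(2z)+(\gamma_E-\ln2\pi)/2+O(z)$, which gives $2g_1(t)=\ln t+\gamma_E-\ln2\pi+o(1)$.

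The combination $g=g_1+\beta g_0$ solves Eq.~\eqref{eq:three} at $\eta=0$ when $-2\beta+(1-u/2)(2\beta-1/2)=0$, that is, when $\beta=1/4-1/(2u)$. Thus $g(1)=-1/u$ and
\begin{equation}
2g(t)=\ln t+\gamma_E-\ln2\pi+\frac12-\frac1u+o(1)\qquad(t\to\infty).
\label{eq:inner}
\end{equation}

\emph{Binding energy.} At large $t$, Eq.~\eqref{eq:three} reads $(1+\eta)g(t)-g(t+1)=ug(1)/(2t)+O(t^{-2})$. For small $\eta$ and $g(1)=-1/u$, its decaying solution is
\begin{equation}
2g(t)\simeq-\sum_{j\ge0}\frac{(1+\eta)^{-j-1}}{t+j}\simeq\ln(\eta t)+\gamma_E\qquad(1\ll t\ll1/\eta).
\end{equation}
Matching to Eq.~\eqref{eq:inner} gives $\eta=e^{1/2-1/u}/2\pi$, which is the second part of Eq.~\eqref{eq:Eb}.

\section{Global stability of the saddle point}
\label{app:min}

In this section, we prove that Eq.~\eqref{eq:saddle} minimises the large-$N$ energy. The fields $Q$ and $\mathbf a$ decouple attractive terms, while $\lambda$ imposes a constraint. The energy is therefore $\min_{Q,\mathbf a}\max_\lambda\cE$, with
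\begin{equation}
\cE=\int\rd^2x\,\tr\left(\frac{Q^\dagger Q}{16\pi V_\Lambda}-\rho\lambda\right)+NE_0 .
\end{equation}
Here $E_0$ is the ground state energy of one symplectic pair of flavours,
\[
\sum_{i=1,2}b_i^\dagger(-2UD_{\mathbf a}^2+\lambda)b_i-(Q_{\alpha\beta}b^\dagger_{1\alpha}b^\dagger_{2\beta}+{\rm h.c.}).
\]
For uniform fields, $E_0=2M\sum_\ell(2\ell+1)(\omega_\ell-\xi_\ell)$, and stationarity gives Eq.~\eqref{eq:gap}. A solution with $m=\lambda-q>0$ exists. Indeed, the first equation fixes $m>0$ for each $q$, and the left side of the second then runs from $+\infty$ to $-\infty$ as $q$ runs from $0$ to $\infty$. Since $\cE$ is concave in $\lambda$, this solution is the maximum over $\lambda$. It remains to find, for any other $(Q,\mathbf a)$, one $\lambda$ that gives at least the same energy.

Let $\Gamma(x)=(QQ^\dagger)^{1/2}$, with eigenvalues $s_j(x)$, and choose $\lambda=m+\Gamma$. Write $Q=\Gamma O$ with $O$ unitary, and absorb $O$ into $b_2^\dagger$. Antisymmetry of $Q$ implies $O^\dagger\Gamma O=\Gamma^{\rm T}$, so the Nambu matrix becomes
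\[
\begin{pmatrix}K_1+\Gamma&-\Gamma\\-\Gamma&K_2+\Gamma\end{pmatrix},\qquad K_1=-2UD_{\mathbf a}^2+m,\qquad K_2=OK_1^{\rm T}O^\dagger .
\]
Normal ordering removes the term linear in $\Gamma$, and
\begin{equation}
E_0=\int\frac{\rd\nu}{2\pi}\,{\rm Re}\Tr[\ln(1+Z)-Z],\qquad Z=\Gamma^{1/2}\left[\frac1{K_1+i\nu}+\frac1{K_2-i\nu}\right]\Gamma^{1/2}.
\end{equation}
Each expression for $E_0$ below has the same logarithmic divergence, proportional to $\int\tr\Gamma^2$. It cancels against the $1/V_\Lambda$ term and does not affect the inequalities.

\emph{Step 1.} Let $Z_H=(Z+Z^\dagger)/2\ge0$. Then $|\det(1+Z)|\ge\det(1+Z_H)$. Moreover, $Z_H$ is the average of $2\Gamma^{1/2}T_i^{-1}\Gamma^{1/2}$ over $i=1,2$, where $T_i=K_i+\nu^2/K_i$. By concavity of $\ln\det$, the integrand is at least the average of
\[
I_i=\Tr[\ln(T_i+2\Gamma)-\ln T_i-2\Gamma T_i^{-1}].
\]

\emph{Step 2.} The Golden-Thompson inequality~\cite{GT} states that $\Tr e^{-A-B}\le\Tr e^{-A}e^{-B}$ for self-adjoint $A,B$. It gives
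\[
I_i\ge-\int_0^\infty\frac{\rd t}{t}\Tr\left[e^{-tT_i}\left(e^{-2t\Gamma}-1+2t\Gamma\right)\right].
\]
We evaluate the trace in the eigenbasis $|x,j\rangle$ of $\Gamma$ and integrate over $t$ and $\nu$:
\begin{equation}
E_0\ge-\frac12\sum_{i,j}\int\rd^2x\,\langle x,j|h_{s_j(x)}(K_i)|x,j\rangle,\qquad h_s(K)=K+s-\sqrt{K(K+2s)} .
\end{equation}

\emph{Step 3.} In terms of the modified Bessel function, $h_s(K)=\int_0^\infty\rd t\,e^{-t(K+s)}\,s\,\mathrm I_1(st)/t$. This is a positive superposition of heat kernels. The diamagnetic inequality~\cite{HSU} bounds the matrix norm of a covariant heat kernel by the scalar heat kernel without gauge field. Hence $\cE\ge\sum_j\int\rd^2x\,e(s_j(x))$, where
\begin{equation}
e(s)=\frac{s^2}{16\pi V_\Lambda}-\rho(m+s)-\frac{N}{2\pi n}\sum_\ell(2\ell+1)\,h_s(\eps_\ell+m).
\end{equation}
This is the energy density per colour of the uniform configuration with $Q=s\Omega_M$ and $\lambda=m+s$. In particular, $e'(q)=0$.

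\emph{Step 4.} With $\omega=\sqrt{K(K+2s)}$, we have $s^{-1}\partial_sh_s=2K/[\omega(\omega+K)]$, which decreases with $s$. Thus $e'(s)/s$ is strictly increasing, and $s=q$ is the unique minimum of $e$. This completes the proof. It also shows that $e''(q)>0$.

\section{Spectrum on the sphere}
\label{app:sphere}

In this section, we set $\eps_*=1$, $y=\ell+1/2$ and $\mu=\lambda-q-1/4$, so that $\omega_\ell^2=(y^2+\mu)(y^2+\mu+2q)$.

At $\mu=0$, the summands in Eq.~\eqref{eq:gap} are
\[
\frac{2(y^2+q)}{\sqrt{y^2+2q}}-2y\qquad\text{and}\qquad\frac{2}{\sqrt{y^2+2q}} .
\]
Their integrals over $0<y<L$ tend to $q$ and $\ln(2L^2/q)$. Apart from the term $-2y$, both are even and analytic for $|{\rm Im}\,y|<\sqrt{2q}$. By the Abel-Plana formula, the sums differ from the integrals by $-1/12$ and $0$, up to terms exponentially small in $\sqrt q$. Hence $q=E_b=\kappa+1/12$, which gives Eq.~\eqref{eq:spec}.

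For fixed $\mu$ and large $q$, define $\mathcal F(\mu)=\sum_y[y/\sqrt{y^2+\mu}-1]$. Equations~\eqref{eq:gap} become $\ln(\kappa/q)=\ln(q/E_b)=2\mathcal F/\sqrt{2q}$, with errors $O(1/q)$. The finite-size scaling function is therefore
\begin{equation}
\mathcal F(\mu)=\sqrt{\frac\kappa8}\left(\frac1u-\frac1{u_c}\right)+O(\kappa^{-1/2}).
\end{equation}
Since $\mathcal F$ is strictly decreasing and $\mathcal F(0)=0$, we get $\mu\to0$ at $u=u_c$. The factor $\sqrt\kappa\propto R$ gives $3-\Delta_S=1$.

For the spin-0 singlets, consider uniform fluctuations $\delta\lambda$ and $\delta q$ at frequency $E$, with the phase of $Q$ gauged away. They create boson pairs with amplitude proportional to $(q\,\delta\lambda-\xi_\ell\,\delta q)/\omega_\ell$. Using the gap equation, the quadratic action is proportional to
\begin{equation}
\sum_\ell\frac{2\ell+1}{\omega_\ell}\left[\delta q^2-\frac{4(q\,\delta\lambda-\xi_\ell\,\delta q)^2}{4\omega_\ell^2-E^2}\right].
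\end{equation}
Put $E^2=4(\zeta^2-q^2)$ with $\zeta>0$. The determinant is proportional to $\Sigma_+\Sigma_-$, where $\Sigma_\pm=\sum_\ell(2\ell+1)/[\omega_\ell(\xi_\ell\pm\zeta)]$. As $\Sigma_+>0$, the modes are the zeros of $\Sigma_-$. At $\mu=0$, with $\zeta=q+x^2$ and $q\to\infty$, this condition is $\sum_y(y^2-x^2)^{-1}=\pi\tan(\pi x)/(2x)=0$. Thus $\Delta=2x=2,4,\dots$, in agreement with $\Delta_S=2$ above.

We can also check Eq.~\eqref{eq:gap} against exact degenerate perturbation theory. In the ferromagnetic multiplet, $P_{ij}X_{ij}$ averages to $\frac{2(2n-1)}{n(n+1)}X_{ij}$. Also $\sum_{i<j}X_{ij}={\rm const}-2C_2$, with $C_2=N$ for $(1,1)$. To first order in $V$, the levels are therefore $4V(2n-1)C_2/[n(n+1)]$. For $p$ boxes and large $N,n$, this is $p\,u\,\eps_*$. Equation~\eqref{eq:gap} indeed gives $\omega_0\simeq u\eps_*$ as $u\to0$.

\section{The critical theory}
\label{app:cft}

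In this section, we derive Eq.~\eqref{eq:IR}. Hermitian $2M\times2M$ matrices split into the generators of $\Sp(M)$ and the space $\mathfrak p=\{B:\Omega_M^{\rm T}\bar B\Omega_M=B\}$. Their dimensions are $d_A=M(2M+1)$ and $d_\sigma=M(2M-1)$. Near the saddle we fix the gauge $Q=\Gamma\Omega_M$ with $\Gamma\in\mathfrak p$, which leaves $\Sp(M)$ unbroken. We write $\mathbf a=\mathbf A+\mathbf w$ and $\lambda=\lambda_{\mathfrak p}-iA_\tau$, with $\mathbf w,\lambda_{\mathfrak p}\in\mathfrak p$.

The map $b\mapsto\Omega^{\rm T}\bar b\,\Omega_M$ is an antilinear involution. Write $b=(\varphi+i\chi)/\sqrt2$, with $\varphi$ and $\chi$ fixed by it. In real notation, with matrices acting on the colour index, the boson Lagrangian at $\mathbf w=0$ is
\begin{equation}
-i\chi\cdot D_\tau\varphi+\tfrac12\varphi\cdot(-2U\mathbf D^2+\sigma)\varphi+\tfrac12\chi\cdot(-2U\mathbf D^2+\sigma+2\Gamma)\chi,\qquad\sigma=\lambda_{\mathfrak p}-\Gamma .
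\end{equation}
At the critical point, $\sigma=0$ and $\Gamma=q=E_c$. Integrating out $\chi$ gives $(D_\tau\varphi)^2/4q$. This produces Eq.~\eqref{eq:IR}, with $c^2=4Uq=16U^2/N$.

The other fields are massive. At fixed $\sigma$, the mass of $\Gamma$ is $e''(q)$, which stays positive and finite on the plane. The field $\mathbf w$ has the mass term $2U\rho\tr\mathbf w^2$. This term is not screened at zero momentum: the current coupled to a uniform $\mathbf w$ annihilates the paired vacuum, because $\mathbf w\Omega_M=\Omega_M\mathbf w^{\rm T}$. These fields couple to $\chi\chi$ and $\chi\mathbf D\varphi$, which have dimension $3$, and $\Gamma$ also mixes with $\sigma$. Eliminating them gives operators of dimension at least $4$.

Finally, we list the singlets. At $N=\infty$, flavour singlets are products of $\sigma$ and the field strength, both of dimension $2$, and of bilinears of spin $j\ge2$ and dimension $j+1$, together with their derivatives. The bilinears of spin $0$ and $1$ are removed by the equations of motion. A product of two factors has dimension at least $4$. The field strength has no gauge-invariant component, since $\Sp(M)$ is simple. Monopole operators have dimensions of order $N$. This leaves $\tr\sigma$, its gradient and $T^{\mu\nu}$ at $\Delta\le3$.

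\section{Scaling dimensions at order $1/N$}
\label{app:dim}

In this section, we obtain Eq.~\eqref{eq:dims} by attaching group factors to known diagrams. The Chern-Simons term changes the gauge propagator only at order $1/N^2$, so it does not contribute.

Let $\cN$ be the number of real scalars and $\epsilon=1/(3\pi^2\cN)$. In the critical $\mathrm O(\cN)$ model, the vector, the rank-2 tensor and $\sigma$ have dimensions $\frac12+4\epsilon$, $1+32\epsilon$ and $2-32\epsilon$~\cite{Henriksson}. Thus a $\sigma$ exchange between two legs contributes $24\epsilon$. With one $\rU(1)$ gauge field, the adjoint bilinear has dimension $1-96\epsilon$ and $\Delta_\sigma=2-288\epsilon$ (Ref.~\cite{BK}, Eqs.~(2.23) and (2.24), with $\cN=2N_f$). The photon therefore contributes $-128\epsilon$ and $-256\epsilon$, respectively.

In our theory $\cN=4NM$. In a background of $\tr\sigma$, all components of $\sigma$ have the same fluctuation kernel, and so do all components of $A$. Their contributions add:
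\begin{equation}
\Delta_S=2-(32d_\sigma+256d_A)\epsilon .
\end{equation}
This is the second part of Eq.~\eqref{eq:dims}. As a check, $d_\sigma=2$ and $d_A=1$ reproduce the easy-plane result, Eq.~(2.38) of Ref.~\cite{BK}.

A product of $p$ scalars without derivatives has the same Young diagram $Y$ in flavour and in colour. It contains one $\Sp(M)$ singlet when the columns of $Y$ have even length at most $2M$. For the flavour-traceless part, only self-energies and single exchanges contribute at order $1/N$.

Choose Hermitian bases $B^I$ of $\mathfrak p$ and $t^a$ of the gauge generators, orthonormal with respect to $\tr/2M$. Then $\sum B^IB^I=d_\sigma$ and $\sum t^at^a=d_A$. By completeness, $\sum B^I\otimes B^I+\sum t^a\otimes t^a$ is $2M$ times the colour exchange. The sum of all pair exchanges equals $c_Y$. On a gauge singlet, it follows that
\[
\sum_{i<j}t_i\cdot t_j=-\frac p2d_A,\qquad \sum_{i<j}B_i\cdot B_j=2Mc_Y+\frac p2d_A .
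\]
By the first relation, the gauge diagrams give $pd_A/2$ times the Abelian bilinear result. Hence
\begin{equation}
\Delta_Y=\frac p2+\left[4p\,d_\sigma+24\left(2Mc_Y+\frac p2d_A\right)-64p\,d_A\right]\epsilon ,
\end{equation}
which is the first part of Eq.~\eqref{eq:dims}.

\end{document}
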